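\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,hyperref,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\ground}{\mathbf k}
\DeclareMathOperator{\dgcat}{dgCat}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\begin{abstract}
A short proof is given of the theorem of Chuang and Lazarev that killing a morphism in a pretriangulated dg category amounts to inverting, on one side, an adjacent morphism of its triangle. The proof consists of a change of generators and a filtration by word length, and it needs neither model categories nor flatness over the ground ring.
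\end{abstract}
\title{One-sided localization by a change of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Inverting a morphism in a triangulated category has the same effect as annihilating its cone. For differential graded (dg) categories, this principle links derived localization, cf.\ \cite{Toen, BCL}, with Drinfeld's quotient \cite{Drinfeld}.

A \emph{one-sided} form of the principle was found by Chuang and Lazarev \cite{CL}. Let $f$ be a closed morphism of degree zero in a dg category $\C$. One can \emph{kill} $f$ by freely adjoining a morphism $w$ with $d(w)=f$; the result is denoted by $\C/f$. One can also invert $f$ on the right, by adjoining a closed morphism $y$ and a morphism $u$ with $d(u)=fy-1$; this gives a dg category $R_f(\C)$. Taking $d(u)=yf-1$ instead gives the left localization $L_f(\C)$. The main result of their paper, \cite[Theorem 6.1]{CL}, says that for a triangle
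\begin{equation}\label{eq:triangle}
A\xrightarrow{\ x\ }B\xrightarrow{\ v\ }C\xrightarrow{\ s\ }\Sigma A
\end{equation}
in a pretriangulated dg category $\C$, the dg categories $\C/v$, $R_x(\C)$ and $L_s(\C)$ are weakly equivalent under $\C$.

The proof in \cite{CL}, which is the only one we know of, goes through universal properties. A relative cylinder object is constructed and used to compute homotopy classes of functors out of the three categories. For pretriangulated targets, the resulting sets are compared as affine spaces. The Morita model structure on dg categories then converts this comparison into a quasi-equivalence.

In this note we compare the categories themselves. Suppose first that $v$ is the inclusion of $B$ into $\Cone(x)$. A null-homotopy of $v$ then has two components, and they are a right homotopy inverse of $x$ and the accompanying homotopy. So in this case $\C/v$ and $R_x(\C)$ are \emph{isomorphic}. An arbitrary triangle differs from this one by a homotopy equivalence, and a filtration by word length shows that composing $v$ with a homotopy equivalence does not affect $\C/v$ up to quasi-equivalence. Left localization is handled in the same way. No result of \cite{CL} is used.

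Both steps have precedents. The filtration is the one Drinfeld puts on his quotient in \cite[Section 3.1]{Drinfeld}. He also splits a contraction of a cone into components to obtain Kontsevich's model of a homotopy equivalence, see \cite[Section 3.7]{Drinfeld} and \cite[Appendix A]{PS}. Closest to our argument is a remark of Chen \cite[Remark 3.37]{Chen}: giving a left and a right homotopy inverse of a morphism, with their homotopies, is equivalent to giving null-homotopies of the canonical maps into and out of its cone. Proposition \ref{prop:cone} below is this observation with the two sides taken separately. Our contribution is to show that these elementary devices suffice for the theorem.

Section 2 contains the filtration argument and Section 3 the change of generators. In Section 4 we deduce the theorem, and also give a direct proof of the factorization of Drinfeld's quotient obtained in \cite[Corollary 6.3]{CL}.

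\subsection{Notation and conventions}
Dg categories and tensor products are taken over an arbitrary commutative ring $\ground$. The grading is homological, $\C(X,Y)$ is the complex of morphisms from $X$ to $Y$, and $d(fg)=d(f)g+(-1)^{|f|}fd(g)$. A \emph{homotopy equivalence} in $\C$ is a closed morphism of degree zero that is invertible in $H_0(\C)$. We write $\C\downarrow\dgcat$ for the category of dg categories under $\C$; its \emph{weak equivalences} are the dg functors under $\C$ that are quasi-equivalences. Our comparison functors are the identity on objects, so for them this means inducing quasi-isomorphisms on all complexes of morphisms.

We use the following standard facts, see \cite{BK} and \cite[Section 2.4]{Drinfeld}. Any dg category $\C$ is a full dg subcategory of its \emph{pretriangulated hull} $\PP$, the dg category of one-sided twisted complexes over $\C$. The hull has shifts and cones, and a dg functor extends to a dg functor between hulls preserving both. The category $H_0(\PP)$ is triangulated, its distinguished triangles being those isomorphic to the standard ones $X\to Y\to\Cone(f)\to\Sigma X$.

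A \emph{triangle in $\C$} is a sequence \eqref{eq:triangle} of closed morphisms of degree zero in $\C$ that is distinguished in $H_0(\PP)$. Its last term may be any object of $\C$ identified with the shift of $A$ in $H_0(\PP)$. When $\C$ is pretriangulated, i.e.\ when $H_0(\C)\to H_0(\PP)$ is an equivalence, this is the usual notion.

\section{Killing homotopy equivalent morphisms}
We begin by recalling what it means to adjoin morphisms freely. Let $S$ be a set of new homogeneous arrows between objects of a dg category $\C$. The graded category $\C\langle S\rangle$ has the same objects as $\C$, and $\C\langle S\rangle(X,Y)$ is the direct sum of $\C(X,Y)$ and the graded modules
\begin{equation}\label{eq:words}
\C(V_1,Y)\otimes\ground g_1\otimes\C(V_2,U_1)\otimes\ground g_2\otimes\dots\otimes\ground g_n\otimes\C(X,U_n),
\end{equation}
one for each nonempty sequence of arrows $g_m:U_m\to V_m$ in $S$, $1\le m\le n$. Thus morphisms are linear combinations of words $f_0g_1f_1\cdots g_nf_n$ with all $f_m$ in $\C$. A differential extending that of $\C$ is determined by its values on $S$.

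\begin{rem}\label{rem:full}
The only objects occurring in \eqref{eq:words} are $X$, $Y$ and the ends of the new arrows. Consequently, if $\C$ is a full dg subcategory of $\PP$ and the same arrows with the same differentials are adjoined to both, then $\C\langle S\rangle$ is the full dg subcategory of $\PP\langle S\rangle$ on the objects of $\C$.
\end{rem}

\begin{defi}
For a closed morphism $v:B\to C$ of degree zero in $\C$, put $\C/v:=\C\langle w\rangle$, where $w:B\to C$ has degree $1$ and $d(w)=v$.
\end{defi}

\begin{lem}\label{lem:invariance}
Let $v:B\to C$ and $v':B'\to C'$ be closed morphisms of degree zero in a dg category $\C$. Suppose that $v=cv'b+d(h)$, where $b:B\to B'$ and $c:C'\to C$ are homotopy equivalences and $|h|=1$. Then the dg functor
\[
\Phi:\C/v\to\C/v',\qquad w\mapsto cw'b+h,
\]
is a weak equivalence in $\C\downarrow\dgcat$.
\end{lem}
\begin{proof}
The functor is well defined since $d(cw'b+h)=v$. Fix objects $X$ and $Y$. Let $F_n\subset(\C/v)(X,Y)$ be the subcomplex spanned by the words containing at most $n$ letters $w$, and define $F'_n\subset(\C/v')(X,Y)$ likewise. Then $\Phi(F_n)\subset F'_n$, and $\Phi$ is the identity on $F_0=F_0'=\C(X,Y)$.

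Since $d(w)$ lies in $\C$, for $n\ge1$ we have an isomorphism of complexes
\begin{equation}\label{eq:graded}
F_n/F_{n-1}\cong\C(C,Y)\otimes\ground w\otimes\bigl(\C(C,B)\otimes\ground w\bigr)^{\otimes(n-1)}\otimes\C(X,B),
\end{equation}
where $\ground w$ has zero differential, and similarly for $F'_n/F'_{n-1}$. Replacing a letter $w$ by $h$ lowers the filtration, so the map $F_n/F_{n-1}\to F'_n/F'_{n-1}$ induced by $\Phi$ is
\[
f_0\,w\,f_1\,w\cdots w\,f_n\longmapsto(f_0c)\,w'\,(bf_1c)\,w'\cdots w'\,(bf_n).
\]
This is a tensor product of isomorphisms $\ground w\cong\ground w'$ and of the maps $f\mapsto fc$, $f\mapsto bfc$, $f\mapsto bf$. These maps are chain homotopy equivalences, with inverses given by composing with homotopy inverses of $b$ and $c$. Over any ring $\ground$, a tensor product of chain homotopy equivalences is again one.

By induction and the five lemma, $F_n\to F'_n$ is a quasi-isomorphism for every $n$. The filtrations are exhaustive and homology commutes with increasing unions, so $\Phi$ is a quasi-isomorphism on $(\C/v)(X,Y)$.
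\end{proof}

\section{One-sided inverses as null-homotopies}
We now show that, in the presence of cones, a one-sided localization is itself obtained by killing a morphism. The following definition spells out the pushouts of \cite[Sections 4 and 5]{CL}.

\begin{defi}
Let $f:X\to Y$ be a closed morphism of degree zero in $\C$. The dg categories $R_f(\C)$ and $L_f(\C)$ both have the form $\C\langle y,u\rangle$, where $y:Y\to X$ is closed of degree $0$ and $u$ has degree $1$. In $R_f(\C)$ we take $u:Y\to Y$ with $d(u)=fy-1$, and in $L_f(\C)$ we take $u:X\to X$ with $d(u)=yf-1$.
\end{defi}

Let $\PP$ be the pretriangulated hull of $\C$ and let $K=\Cone(f)$. If differentials are ignored, $K$ is the direct sum of $Y$ and $\Sigma X$. Its inclusions and projections are morphisms $i:Y\to K$ and $q:K\to Y$ of degree $0$, $j:X\to K$ of degree $1$ and $p:K\to X$ of degree $-1$. They satisfy
\begin{gather}
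qi=1,\qquad pj=1,\qquad pi=0,\qquad qj=0,\qquad iq+jp=1,\label{eq:sum}\\
d(i)=0,\qquad d(p)=0,\qquad d(j)=if,\qquad d(q)=-fp.\label{eq:diff}
\end{gather}
Let $\sigma:\Sigma^{-1}K\to K$ be the canonical closed invertible morphism of degree $1$, and put $e:=p\sigma$. Up to the sign of $e$, the standard triangle of $f$ rotated one step back is
\begin{equation}\label{eq:standard}
\Sigma^{-1}K\xrightarrow{\ e\ }X\xrightarrow{\ f\ }Y\xrightarrow{\ i\ }K.
\end{equation}

\begin{prop}\label{prop:cone}
There are isomorphisms $\PP/i\cong R_f(\PP)$ and $\PP/e\cong L_f(\PP)$ in $\PP\downarrow\dgcat$.
\end{prop}
\begin{proof}
Let $\D$ be any dg category under $\PP$. We keep the same names for the images in $\D$ of objects and morphisms of $\PP$; the identities \eqref{eq:sum} and \eqref{eq:diff} continue to hold there.

By \eqref{eq:sum}, a morphism $w:Y\to K$ of degree $1$ in $\D$ is uniquely of the form
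\[
w=jy-iu
\]
with $y:Y\to X$ of degree $0$ and $u:Y\to Y$ of degree $1$; namely, $y=pw$ and $u=-qw$. By \eqref{eq:diff},
\[
d(w)-i=i\bigl(fy-1-d(u)\bigr)-j\,d(y).
\]
Hence $d(w)=i$ if and only if $d(y)=0$ and $d(u)=fy-1$. This is a bijection, natural in $\D$, between dg functors $\PP/i\to\D$ and dg functors $R_f(\PP)\to\D$ under $\PP$. The first isomorphism follows.

In the same way, a morphism $w:\Sigma^{-1}K\to X$ of degree $1$ in $\D$ is uniquely of the form
\[
w=-(yq+up)\sigma
\]
with $y:Y\to X$ of degree $0$ and $u:X\to X$ of degree $1$; namely, $y=-w\sigma^{-1}i$ and $u=-w\sigma^{-1}j$. Now
\[
d(w)-e=\bigl(yf-1-d(u)\bigr)p\sigma-d(y)\,q\sigma.
\]
Hence $d(w)=e$ if and only if $d(y)=0$ and $d(u)=yf-1$, which gives the second isomorphism.
\end{proof}

\section{Killing and localization along a triangle}
The theorem of Chuang and Lazarev is the case of the following statement in which $\C$ is pretriangulated.

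\begin{theorem}\label{thm:main}
For every dg category $\C$ and every triangle
\[
A\xrightarrow{\ x\ }B\xrightarrow{\ v\ }C\xrightarrow{\ s\ }\Sigma A
\]
in $\C$, there are dg functors
\[
\C/v\longrightarrow R_x(\C)\qquad\text{and}\qquad\C/v\longrightarrow L_s(\C)
\]
which are weak equivalences in $\C\downarrow\dgcat$.
\end{theorem}
\begin{proof}
We work first in the pretriangulated hull $\PP$ of $\C$. Recall that two distinguished triangles with the same first arrow, or with the same second arrow, are related by an isomorphism which is the identity on the source and target of that arrow.

Compare the given triangle with the standard triangle of $x$, whose second arrow is $i:B\to\Cone(x)$. We get a homotopy equivalence $c:\Cone(x)\to C$ such that $v$ is homologous to $ci$. Next, compare it with the triangle \eqref{eq:standard} for $f=s$, whose first arrow is, up to sign, $e:\Sigma^{-1}\Cone(s)\to C$. We get a homotopy equivalence $b:B\to\Sigma^{-1}\Cone(s)$ such that $v$ is homologous to $eb$, the sign being absorbed into $b$. Lemma \ref{lem:invariance} and Proposition \ref{prop:cone} now give weak equivalences
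\[
\PP/v\longrightarrow\PP/i\cong R_x(\PP)\qquad\text{and}\qquad\PP/v\longrightarrow\PP/e\cong L_s(\PP)
\]
under $\PP$. They are the identity on objects, so they restrict to weak equivalences under $\C$ between the full dg subcategories on the objects of $\C$. By Remark \ref{rem:full}, these subcategories of $\PP/v$, $R_x(\PP)$ and $L_s(\PP)$ are $\C/v$, $R_x(\C)$ and $L_s(\C)$.
\end{proof}

\begin{rem}
If $v=ci+d(h)$, then replacing $c$ by $c+d(hq)$ makes $v$ equal to $ci$. The morphism $t:=cj$ then lies in $\C$ and satisfies $d(t)=vx$, and the first functor of the theorem becomes $w\mapsto ty-vu$. With $z=-u$, this is the formula for the comparison functor $J$ in the proof of \cite[Theorem 6.1]{CL}.
\end{rem}

\begin{rem}
In \cite{CL} all dg categories are assumed flat over $\ground$, so that the constructions are homotopy invariant in $\C$. Theorem \ref{thm:main} compares the same explicit dg categories whether or not $\C$ is flat. We do not assert that they compute homotopy pushouts in the non-flat case.
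\end{rem}

We finish with Drinfeld's quotient. If $\B$ is the full dg subcategory of $\C$ on the object $B$, then the dg category $\C/\B$ of \cite[Section 3.1]{Drinfeld} is by definition $\C/1_B=\C\langle\varepsilon\rangle$, with $d(\varepsilon)=1_B$. Its factorization \cite[Corollary 6.3]{CL} follows from the filtration of Section 2, with no need for two-sided localization.

\begin{prop}\label{prop:Drinfeld}
For every triangle \eqref{eq:triangle} in a dg category $\C$, there is a weak equivalence
\[
(\C/v)/x\cong(\C/x)/v\longrightarrow\C/\B
\]
in $\C\downarrow\dgcat$, sending the generators that kill $x$ and $v$ to $\varepsilon x$ and $v\varepsilon$ respectively.
\end{prop}
\begin{proof}
The order in which morphisms of $\C$ are killed is immaterial. Put $\D:=(\C/x)/v$ and $\E:=\D/1_B\cong((\C/\B)/x)/v$. The image of \eqref{eq:triangle} is a triangle in $\D$, so the sequence
\[
H_0\D(B,A)\xrightarrow{\ x\circ-\ }H_0\D(B,B)\xrightarrow{\ v\circ-\ }H_0\D(B,C)
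\]
is exact. Both maps vanish, since $x$ and $v$ are boundaries in $\D$. Hence $1_B$ is a boundary in $\D$, and $\D\to\E$ is a weak equivalence by Lemma \ref{lem:contractible} below.

The same lemma, applied twice, shows that $\C/\B\to\E$ is a weak equivalence. This functor has a retraction $\E\to\C/\B$, sending the generators that kill $x$ and $v$ to $\varepsilon x$ and $v\varepsilon$. The retraction is therefore a weak equivalence, and so is the composite $\D\to\E\to\C/\B$.
\end{proof}

\begin{lem}\label{lem:contractible}
Let $v:B\to C$ be a closed morphism of degree zero in a dg category $\C$. If $1_B$ or $1_C$ is a boundary, then $\C\to\C/v$ is a quasi-equivalence.
\end{lem}
\begin{proof}
One of the two outer factors in \eqref{eq:graded} is a contractible complex, so $F_n/F_{n-1}$ is acyclic for all $n\ge1$. Hence the inclusion of $F_0=\C(X,Y)$ into $\bigcup_nF_n=(\C/v)(X,Y)$ is a quasi-isomorphism.
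\end{proof}

\end{document}
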